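\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,vmargin=3.5cm,inner=3cm,outer=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ind}{{\mathbf{1}}}
\newcommand{\tmix}{t_\mathsf{mix}}
\newcommand{\tv}{\mathsf{tv}}

\begin{document}

\title[Worst-case mixing time under monotone censoring]{Worst-case mixing time of the random walk censored to a monotone set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lazy random walk on~$\{0,1\}^n$ in which every move leaving a given increasing set is rejected. For each~$a\in(0,1)$, we show that the largest mixing time among sets of density at least~$a$ is asymptotic to~$\frac{1+a}{2a}\,n\log n$. This determines the asymptotically optimal constant in a question of Ding and Mossel.
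\end{abstract}

\maketitle

\section{Setting and main result}

Let~$\mu$ be the uniform measure on~$\{0,1\}^n$, and let~$A\subset\{0,1\}^n$ be a non-empty \emph{increasing} set: if~$x\in A$ and~$y\geq x$ coordinatewise, then~$y\in A$. The walk censored to~$A$ picks a coordinate at random, proposes to replace it by a fair bit, and accepts if the result lies in~$A$. Its transition matrix~$P$ has~$P(x,y)=\frac1{2n}$ when~$x,y\in A$ are neighbours in the cube, and the remaining mass is on the diagonal. The chain is irreducible, lazy, and reversible for the uniform measure~$\pi$ on~$A$. For~$\varepsilon\in(0,1)$, its mixing time is
\[
\tmix^A(\varepsilon)\;=\;\min\Big\{k\geq 0\, ,\ \max_{x\in A}\|P^k(x,\cdot)-\pi\|_\tv\leq\varepsilon\Big\}\, .
\]

Ding and Mossel~\cite{DM} asked whether~$\mu(A)\geq a$ implies a mixing time of at most~$C_a\,n\log n$. Chen and Peres~\cite{CP} recently proved this, with a constant~$13a^{-1}\log(e/a)$ that is a logarithmic factor away from the conjectured order~$a^{-1}$. In the other direction, we know of no earlier example in which the coefficient of~$n\log n$ becomes large as the density decreases. We find the exact dependence on~$a$.

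\begin{theorem}\label{thm:main}
Let~$a\in(0,1)$ be fixed or, more generally, let~$a=a_n$ satisfy~$\sup_n a_n<1$ and~$\log(1/a_n)=o(\log n)$. Then, for all~$\varepsilon\in(0,1)$,
\[
\max\big\{\tmix^A(\varepsilon)\, ,\ A\text{ increasing},\ \mu(A)\geq a\big\}\;=\;(1+o(1))\,\frac{1+a}{2a}\,n\log n\, .
\]
\end{theorem}

For instance, the worst case at density~$1/2$ is~$\frac32 n\log n$. As~$a$ approaches~$1$, the constant tends to~$1$, which is twice its value for the full cube. The theorem says nothing about polynomially small densities.

From now on~$a$ is as in Theorem~\ref{thm:main}, $n$ is large, and
\[
L=\log n\, ,\qquad t_\star=\frac L2+\frac L{2a}\, .
\]
We write~$u\lesssim v$ when~$u/v$ is bounded above by an absolute constant. It is convenient to work with the semigroup~$H_t=e^{tn(P-I)}$, under which each coordinate is updated at rate~$1$. Its Dirichlet form is
\[
\cE(f,g)\;=\;\frac1{2|A|}\sum_{\{x,y\}}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\, ,
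\]
where the sum is over the edges of the cube with both ends in~$A$.

For the upper bound, we adapt the approach of Ben-Hamou~\cite{BH} to a chain living on a dense subset of a product space: use the sub-additivity of entropy in the ambient space, apply a logarithmic Sobolev inequality in each factor, and leave what remains to the spectral gap. Here it gives the following inequality, in which a decreasing function takes the place of the mean.

\begin{proposition}\label{prop:lsi}
For every increasing set~$A$ and every~$g\colon A\to\R_+$, there is a non-increasing function~$p\colon A\to\R_+$ such that~$\E_\pi[p]=\E_\pi[g]$ and
\[
\E_\pi\Big[g\log\frac gp\Big]\;\leq\;2\,\cE(\sqrt g,\sqrt g)\, ,
\]
the integrand being zero where~$g=0$.
\end{proposition}

From Proposition~\ref{prop:lsi}, we deduce that the density of the chain is mostly of moderate size shortly after time~$t_\star$.

\begin{proposition}\label{prop:upper}
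Fix~$\delta>0$. Uniformly over increasing sets~$A$ with~$\mu(A)\geq a$, points~$x\in A$ and times~$t\geq(1+\delta)t_\star$, the density~$f_t=H_t(x,\cdot)/\pi$ satisfies
\[
\E_\pi\Big[\big(f_t-e^{\sqrt L}\big)_+\Big]\;=\;o(1)\, .
\]
\end{proposition}

The matching lower bound comes from an explicit construction, which is the longest part of the paper.

\begin{proposition}\label{prop:lower}
Fix~$\delta\in(0,\frac1{100})$. There are an increasing set~$A$ with~$\mu(A)\geq a$, a point~$x\in A$ and a set~$E\subset A$ such that~$\pi(E)=o(1)$ and~$H_t(x,E)=1-o(1)$, uniformly over~$t\leq(1-30\delta)t_\star$.
\end{proposition}

Let us check that these statements imply Theorem~\ref{thm:main}. Write~$P=(I+Q)/2$ with~$Q$ stochastic. Then~$P^k$ and~$H_{k/n}$ are mixtures of the powers of~$Q$, with Binomial$(k,1/2)$ and Poisson$(k/2)$ weights respectively. If~$w_j$ denotes the Poisson weights, the binomial ones are~$w_jw_{k-j}e^kk!/k^k$, and this is~$\lesssim w_j$ by Stirling's formula. Hence, for an absolute constant~$C_0$,
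\begin{equation}\label{eq:discrete}
P^k(x,y)\;\leq\;C_0\,H_{k/n}(x,y)\, .
\end{equation}
In the setting of Proposition~\ref{prop:lower}, this gives~$P^k(x,A\setminus E)=o(1)$ for~$k\leq(1-30\delta)nt_\star$, and the lower bound follows.

For the upper bound, we use the Poincar\'e inequality of Fei and Ferreira Pinto~\cite{FF}: for every non-empty increasing set~$A$ and every~$f\colon A\to\R$,
\begin{equation}\label{eq:gap}
\big(1-\sqrt{1-\mu(A)}\big)\var_\pi(f)\;\leq\;\cE(f,f)\, .
\end{equation}
Thus the non-trivial eigenvalues of~$P$ lie in~$[0,1-\frac a{2n}]$. Take~$k=\lceil(1+\delta)nt_\star\rceil$, $\varphi=P^k(x,\cdot)/\pi$ and~$M=C_0e^{\sqrt L}$. By~\eqref{eq:discrete} and Proposition~\ref{prop:upper}, the function~$(\varphi-M)_+$ has mean~$o(1)$. The rest, $\min(\varphi,M)$, has variance at most~$M$. After~$\lceil2n\sqrt L/a\rceil=o(nt_\star)$ further steps, this variance is at most~$Me^{-2\sqrt L}=o(1)$, so the total variation distance is~$o(1)$. As~$\delta$ is arbitrary, Theorem~\ref{thm:main} follows.

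\section{Related work}

The censored walk was introduced in~\cite{DM}, with the motivating example of critical percolation conditioned on a crossing. Using a directed isoperimetric inequality from monotonicity testing~\cite{GGLRS}, Ding and Mossel bounded the conductance and obtained a mixing time of~$O(a^{-2}n^3)$. Fei and Ferreira Pinto~\cite{FF} proved~\eqref{eq:gap} through a directed Poincar\'e inequality, which lowered the bound to~$O(a^{-1}n^2)$. A short proof of~\eqref{eq:gap}, up to a factor~$2$, is given in~\cite{CSY}. Santos, Tripathi and Youssef~\cite{STY} reached the order~$n\log n$ for a uniformly random increasing set. The closest earlier work is that of Chen~\cite{CP}, who reached it for all sets of fixed density, using hypercontractivity on the cube and an occupation inequality for increasing sets. The appendix by Peres gives the bound~$13a^{-1}\log(e/a)\,n\log(en)$.

As for lower bounds, the full cube mixes in time~$\frac12n\log n$. The union of two subcubes considered in~\cite{DM,FF} has a bottleneck, which forces a relaxation time of order at least~$n/(a\log(1/a))$ for small~$a$. For fixed~$a$, this is negligible compared with~$n\log n$. In Proposition~\ref{prop:lower}, a slowdown by a factor~$1/a$ has to persist throughout the relaxation.

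In~\cite{BH}, a function on invertible matrices is extended by its mean to all matrices, and the resulting error is a variance. This proves an ordinary logarithmic Sobolev inequality. Such an inequality cannot suffice here, since some increasing sets of constant density have a logarithmic Sobolev constant of order~$n^2$, see~\cite{STY}. Proposition~\ref{prop:lsi} avoids this obstruction by using the order to remove the contribution of edges leaving~$A$. It is an entropic counterpart of the directed Poincar\'e inequality, of the kind asked for in~\cite{FF}.

Several ingredients below are classical. The function~$p$ is the monotone regression of~$g$, built in the usual greedy way~\cite{RWD}. Couplings of maximal entropy go back to Schr\"odinger, and related couplings are used in~\cite{Sam} to prove entropy inequalities on the cube. The comparison with the uncensored walk is the standard monotone coupling. Finally, the gate in Section~\ref{sec:lower} is a variant of the tribes function of Ben-Or and Linial~\cite{BL}.

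\section{Proof of Proposition~\ref{prop:lsi}}

Let~$A_1=A$. While~$A_j$ is non-empty, choose a non-empty set~$C_j\subset A_j$ on which the average of~$g$ is maximal among the non-empty subsets that are downward closed in~$A_j$. Call this average~$p_j$, and put~$A_{j+1}=A_j\setminus C_j$. Each~$A_j$ is increasing. Since~$C_j\cup C_{j+1}$ is downward closed in~$A_j$, we have~$p_{j+1}\leq p_j$. The function~$p$ equal to~$p_j$ on~$C_j$ is therefore non-increasing, and it has the same mean as~$g$. It suffices to prove that, for each~$j$ with~$p_j>0$,
\begin{equation}\label{eq:cell}
\sum_{x\in C_j}g(x)\log\frac{g(x)}{p_j}\;\leq\;\sum_{\text{edges }\{x,y\}\subset C_j}\Big(\sqrt{g(x)}-\sqrt{g(y)}\Big)^2\, .
\end{equation}

Let~$\nu$ be the probability measure on~$C_j$ proportional to~$g$. By maximality, every downward closed subset of~$C_j$ has at most as much mass under~$\nu$ as under the uniform measure on~$C_j$. By Strassen's theorem~\cite{Str}, there is a pair~$(X,Y)$ with~$X\sim\nu$, $Y$ uniform on~$C_j$, and~$Y\leq X$. Among such pairs, choose one with maximal Shannon entropy~$\HH(X,Y)$.

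Fix~$i$, and write~$X_{-i}=(X_k)_{k\neq i}$. Resample~$X_i$ from its conditional law given~$(X_{-i},Y_i)$, using fresh randomness. This preserves the laws of~$(X,Y_i)$ and of~$(X_{-i},Y)$, so it produces another admissible pair. The entropy of the new pair is~$\HH(X_{-i},Y)+\HH(X_i\,|\,X_{-i},Y_i)$, and maximality gives
\[
\HH(X_i\,|\,X_{-i},Y)\;\geq\;\HH(X_i\,|\,X_{-i},Y_i)\, .
\]
By sub-additivity, $\HH(Y|X)\leq\sum_i\HH(Y_i|X)$. By the chain rule, $\HH(X|Y)\geq\sum_i\HH(X_i|X_{-i},Y)$. Therefore
\begin{align*}
\HH(Y)-\HH(X)\;=\;\HH(Y|X)-\HH(X|Y)
&\;\leq\;\sum_{i=1}^n\big(\HH(Y_i\,|\,X_{-i},X_i)-\HH(X_i\,|\,X_{-i},Y_i)\big)\\
&\;=\;\sum_{i=1}^n\big(\HH(Y_i\,|\,X_{-i})-\HH(X_i\,|\,X_{-i})\big)\, .
\end{align*}
A possible value of~$X_{-i}$ determines an edge~$x^0\leq x^1$ of the cube. We bound its contribution to the last sum according to the position of its ends.
\begin{itemize}
\item If~$x^1\notin C_j$, then~$X_i=Y_i=0$, and the contribution is zero.
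\item If~$x^1\in C_j$ and~$x^0\notin C_j$, then~$x^0\notin A_j$. As~$A_j$ is increasing and contains~$Y$, we cannot have~$Y\leq x^0$. Hence~$X_i=Y_i=1$, and the contribution is again zero.
\item If both ends are in~$C_j$, put~$u=\nu(x^0)$ and~$v=\nu(x^1)$. Bounding the entropy of~$Y_i$ by~$\log2$, the contribution is at most
\[
u\log\frac{2u}{u+v}+v\log\frac{2v}{u+v}\;\leq\;(\sqrt u-\sqrt v)^2\, ,
\]
which is the two-point logarithmic Sobolev inequality of Gross~\cite{Gro}.
\end{itemize}
Since~$\HH(Y)-\HH(X)=\sum_x\nu(x)\log(g(x)/p_j)$, multiplying by~$p_j|C_j|$ gives~\eqref{eq:cell}.\qed

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Put
\[
r=\sqrt L\, ,\qquad s=2\log(L/a)=o(L)\, ,\qquad t_0=\frac L2+s\, ,\qquad t_1=t_0+\frac{(1+\delta)L}{2a}\, ,
\]
and let~$m(t,h)=\E_\pi[(f_t-e^h)_+]\in[0,1]$. This quantity vanishes for~$h\geq n$, and it is non-increasing in~$t$ by Jensen's inequality. Since~$t_1\leq(1+\delta)t_\star$, it is enough to show that~$m(t_1,r)=o(1)$.

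We first claim that, for all~$t\geq t_0$, all~$h$, and every increasing set~$U\subset A$,
\begin{equation}\label{eq:dom}
\E_\pi\big[(f_t-e^h)_+\ind_U\big]\;\geq\;\mu(U)\,m(t,h)-\big(m(t-s,h)-m(t,h)\big)-e^{-s}\, .
\end{equation}
Run the censored walk~$(X_t)$ and the uncensored walk~$(Y_t)$ from~$x$, with the same update times and proposed bits. A proposed~$1$ is never rejected, so~$X_t\geq Y_t$ at all times. Let~$\varphi=(f_{t-s}-e^h)_+$ and~$\zeta=(\varphi/f_{t-s})(X_{t-s})\in[0,1]$, so that~$\E[\zeta]=m(t-s,h)$. Denoting the uncensored semigroup by~$H^0$, we have
\[
\E_\pi[\ind_UH_s\varphi]\;=\;\E[\zeta\ind_U(X_t)]\;\geq\;\E[\zeta\ind_U(Y_t)]\;\geq\;\mu(U)\E[\zeta]-\E\big|H^0_s\ind_U(Y_{t-s})-\mu(U)\big|\, .
\]
The density of~$Y_{t-s}$ has squared~$\ell_2(\mu)$-norm~$(1+e^{-2(t-s)})^n\leq e$, and~$H_s^0\ind_U-\mu(U)$ has norm at most~$e^{-s}/2$. So the last term is at most~$e^{-s}$. Finally, $H_s\varphi-(f_t-e^h)_+$ is non-negative by Jensen's inequality, and its mean is~$m(t-s,h)-m(t,h)$. This proves~\eqref{eq:dom}.

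Now fix~$\beta\geq1$, put~$\theta=\beta/L$, and define
\[
W(t)\;=\;\theta\int_1^nh^{\theta-1}m(t,h)\,dh\;\leq\;e^\beta-1\, .
\]
We have~$W(t)=\E_\pi[\Phi(f_t)]$, where~$\Phi$ vanishes on~$[0,e]$ and~$\Phi'(y)=(\log y)^\theta-1$ for~$y\geq e$. Let
\[
\chi(y)=\frac12\int_e^{\max(y,e)}\Big(\frac{(\log z)^{\theta-1}}z\Big)^{1/2}dz\qquad\text{and}\qquad g=\chi(f_t)^2\, .
\]
Since~$\Phi''=4\theta\chi'^2$, the Cauchy--Schwarz inequality on each edge and Proposition~\ref{prop:lsi} give
\[
-W'(t)\;=\;\cE\big(f_t,\Phi'(f_t)\big)\;\geq\;4\theta\,\cE(\sqrt g,\sqrt g)\;\geq\;2\theta\,\E_\pi\Big[g\log\frac gp-g+p\Big]\, .
\]
The last integrand is non-negative, so we may restrict it to any subset. The set~$U=\{p\leq r\}$ is increasing. As~$g\leq f_t$, we have~$\E_\pi[p]\leq1$, and so~$\mu(U)\geq(1-1/r)a$. At a point of~$U$ where~$f_t\geq e^r$, we have~$g\geq(\log f_t)^{\theta-1}(\sqrt{f_t}-\sqrt e)^2$, and the integrand is at least
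\[
g\log\frac g{er}\;\geq\;(1-o(1))\,f_t\,(\log f_t)^\theta\, .
\]
Let~$\kappa$ be the sum of a unit mass at~$r$ and of the measure~$\theta h^{\theta-1}dh$ on~$[r,n]$. Its total mass is at most~$e^\beta$, and
\[
y(\log y)^\theta\,\ind_{y\geq e^r}\;\geq\;\int(y-e^h)_+\,d\kappa(h)\, .
\]
Put~$\widetilde W(t)=\int m(t,h)\,d\kappa(h)\leq e^\beta$. Integrating~\eqref{eq:dom} against~$\kappa$, we obtain, for~$t\geq t_0$,
\[
-W'(t)\;\geq\;c\,\Big[(1-1/r)\,a\,\widetilde W(t)-\big(\widetilde W(t-s)-\widetilde W(t)\big)-e^{\beta-s}\Big]\, ,
\]
where~$c=(2-o(1))\theta$ depends only on~$n$ and~$\beta$.

To absorb the delayed term, let~$R(t)=W(t)+c\int_{t-s}^t\widetilde W(v)\,dv$. Since~$\theta s\to0$, we have~$R=W+o(1)$. Moreover~$e^{\beta-s}=o(a)$ and, for~$t\leq t_1$,
\[
\widetilde W(t)\;\geq\;m(t,r)+W(t)-(r^\theta-1)\;\geq\;m(t_1,r)+R(t)-o(1)\, .
\]
Thus, on~$[t_0,t_1]$,
\[
R'(t)\;\leq\;-(2-o(1))\,\theta a\,\big(R(t)+m(t_1,r)-o(1)\big)\, ,
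\]
with error terms that do not depend on~$t$, $A$ or~$x$. As~$R\geq0$ and~$R(t_0)+m(t_1,r)\leq e^\beta+o(1)$, Gr\"onwall's lemma yields
\[
m(t_1,r)\;\leq\;e^\beta e^{-(1+\delta)\beta}+o(1)\;=\;e^{-\delta\beta}+o(1)\, .
\]
The left-hand side does not depend on~$\beta$, which may be taken arbitrarily large.\qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We begin with an informal description. A block of bits, the \emph{fuel}, starts with all bits equal to~$1$, and needs a time close to~$L/2$ of free evolution to equilibrate. The density of~$A$ is provided by an event of probability about~$a$ on other bits, the \emph{gate}. We want the fuel to evolve only while the gate is open, that is, for a fraction~$a$ of the time. A \emph{timer}, started with all bits equal to~$0$, postpones all this by another~$L/2$.

The difficulty is that, once the fuel has dropped, the walk may belong to~$A$ only because the gate is open. The gate is then unable to close. To prevent this, we let the walk remain in~$A$ with a closed gate provided that a \emph{latch} is high enough for the current fuel level. A \emph{clock} pushes the latch up whenever the gate is about to close. Each clock runs for a bounded time, and a negligible amount of fuel is used to wind the next one.

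\subsection{The set}

Put~$\Lambda=L/a=n^{o(1)}$, $J=\lceil20\Lambda\rceil$, $\eta=n^{-\delta}$, and
\[
\xi=\Lambda^3\sqrt n\, ,\quad b=\frac{\sqrt n}\eta\, ,\quad D=2Jb\, ,\quad \Gamma=\frac{2DL}\eta\, ,\quad V=\Big\lceil\frac{\sqrt n}{\eta^6}\Big\rceil\, ,\quad F_\star=\frac{\sqrt n}{\eta^{12}}\, .
\]
These scales satisfy
\begin{equation}\label{eq:scales}
\xi=o(b)\, ,\quad\eta^2\Lambda\Gamma\lesssim\xi\, ,\quad\eta^{-3}\Gamma=o(V)\, ,\quad JV=o(\eta^2F_\star)\, ,\quad F_\star\xi/V\sim\Lambda^3V\, .
\end{equation}
Let~$N_0=2\lfloor n/8\rfloor$, $N=4\lfloor\eta^2n/4\rfloor$, $d=\lceil3\log\Lambda/\log(1/a)\rceil$ and~$w=\lceil800\,d\log\Lambda\rceil$. Our assumptions on~$a$ give~$d=O(\log\Lambda)$ and~$w=O(\log(1/a)+(\log L)^2)=o(L)$. We use the following disjoint blocks of coordinates, each with one or two integer \emph{statistics}.
\begin{itemize}
\item The timer, the latch and the fuel have~$N_0$, $N_0$ and~$N$ bits respectively. Their statistics~$u$, $\ell$ and~$F$ are the number of ones minus half the size of the block.
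\item For~$1\leq g\leq J$, clock~$g$ consists of~$N$ pairs of bits. Its statistics are
\[
\alpha_g=\#\{\text{pairs }11\}-N/4\qquad\text{and}\qquad\omega_g=N/4-\#\{\text{pairs }00\}\, .
\]
\item The gate consists of~$2^w\lceil\Lambda^6\rceil$ groups of~$w$ bits, hence of~$n^{o(1)}$ bits. Its statistic~$Z$ is the number of groups whose bits all equal~$1$.
\end{itemize}
These blocks use fewer than~$n$ coordinates, and the others play no role. All statistics are non-decreasing functions on the cube. A flip changes at most one of them, and changes it by one.

Let~$q$ be the largest integer with~$\mu(Z\geq q)\geq a+\Lambda^{-2}$. Under~$\mu$, the variable~$Z$ is binomial with variance of order~$\Lambda^6$, so its atoms are~$O(\Lambda^{-3})$. Hence
\begin{equation}\label{eq:aprime}
a':=\mu(Z\geq q-J)\;=\;a+O(\Lambda^{-2})\;=\;a\big(1+O(\Lambda^{-1})\big)\, .
\end{equation}

The \emph{level} of a number~$y>0$ is~$\lambda(y)=\lceil\eta^{-1}\log(N/(2y))\rceil$, and we set~$\lambda(y)=+\infty$ for~$y\leq0$. Thus~$\lambda(y)\leq j$ if and only if~$y\geq y_j:=\frac N2e^{-\eta j}$. For~$1\leq y\leq N/2+4JV$, we have~$0\leq\lambda(y)\leq L/\eta$, and so~$D\lambda(y)\leq\Gamma/2$.

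A running clock will follow the curve
\[
\bar\alpha(t)=\frac V2\big(e^{-t}+e^{-2t}\big)\, ,\qquad\bar\omega(t)=\frac V2\big(e^{-t}-e^{-2t}\big)\, ,\qquad0\leq t\leq\frac12\, .
\]
Along it, $\bar\alpha'\leq-V/20$ and~$\bar\omega'\geq V/20$. Because the two statistics move in opposite directions, an increasing function of them can oscillate in time. Precisely, let~$\psi(t)=\Gamma\min\{1,\eta^{-3}\dist(t,\eta^2\Z)\}$ and
\[
\Psi(\alpha,\omega)\;=\;\max_{0\leq t\leq1/2}\Big(\psi(t)-(\bar\alpha(t)-\alpha)_+-(\bar\omega(t)-\omega)_+\Big)_+\, .
\]
The function~$\Psi$ is non-decreasing and~$1$-Lipschitz in each variable. Since the Lipschitz constant of~$\psi$ is~$o(V)$, we have~$\Psi(\bar\alpha(t),\bar\omega(t))=\psi(t)$. We write~$\Psi_g=\Psi(\alpha_g,\omega_g)$.

An index~$g\geq1$ is \emph{active} if~$\omega_g\geq\bar\omega(1/10)$, and the index~$0$ is active if~$u\geq-V$. Let~$\gamma$ be the largest active index, with~$\gamma=0$ if there is none. Put
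\[
B=(\gamma-1)b+\min(\Psi_\gamma,b)\ \text{ if }\gamma\geq1\, ,\qquad B=0\ \text{ if }\gamma=0\, .
\]
Finally, put~$S_g=\alpha_g+5\omega_g$ and~$C=\sum_{g=1}^Jc_g$, where
\[
c_g\;=\;\begin{cases}
0&\text{if $g-1$ is not active,}\\
\min\{(\alpha_g+V)_+,3V\}&\text{if $g-1$ is active and $S_g<V$,}\\
3V&\text{if $g-1$ is active and $S_g\geq V$.}
\end{cases}
\]
The quantities~$\gamma$, $B\in[0,Jb]$ and~$C\in[0,3JV]$ are non-decreasing in all statistics.

We define~$A$ as the set of configurations that satisfy at least one of the following:
\begin{enumerate}
\item[(a)] $Z\geq q$ and~$u\geq-b$;
\item[(b)] $\gamma\geq1$ and~$Z>q-\gamma$;
\item[(c)] $\gamma\geq1$, $Z\geq q-\gamma$ and~$\ell+(\gamma-1)b+\Psi_\gamma\geq D\lambda(F+4JV)$;
\item[(d)] $\ell+B\geq D\lambda(F+C)$.
\end{enumerate}
Conditions (a), (b) and (d) are increasing. An upward flip preserves (c) unless it increases~$\gamma$, in which case (b) holds afterwards. So~$A$ is increasing. By (a) and Chebyshev's inequality, $\mu(A)\geq a+\Lambda^{-2}-\eta^2\geq a$. We take~$E=A\cap\{F\geq F_\star\}$, for which~$\pi(E)\leq N/(aF_\star^2)=o(1)$.

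Call a state of~$A$ \emph{open} if (a) or (b) holds, \emph{critical} if~$\gamma\geq1$ and~$Z=q-\gamma$, and \emph{closed} otherwise. A closed state satisfies (d). A critical state satisfies (c), because there (d) implies (c). Any state with~$Z<q-J$ is closed.

\subsection{A likely event}

Start the censored walk with all timer bits equal to~$0$, all fuel bits equal to~$1$, $\ell=0$, $\alpha_g=\omega_g=0$ for all~$g$, and uniformly random gate bits. This state satisfies (d). Put
\[
T_1=\Big(\frac12-7\delta\Big)L\, ,\qquad T_2=T_1+\Big(\frac12-15\delta\Big)\frac La\, ,
\]
so that~$(1-30\delta)t_\star\leq T_2<\Lambda$. We will show that, with probability~$1-o(1)$, the walk stays in~$E$ until time~$T_2$. The same then holds for some deterministic choice of the gate bits, which proves the proposition.

A statistic is \emph{blocked} in a state of~$A$ if lowering it by one, with the other statistics fixed, makes all of (a)--(d) fail. Each statistic~$z\neq Z$ decomposes as
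\begin{equation}\label{eq:decomp}
z(t)\;=\;z(0)+\int_0^tv_z\,ds+K_z(t)+M_z(t)\, ,\qquad K_z(t)=\int_0^tr_z\ind_{z\text{ is blocked}}\,ds\, .
\end{equation}
Here~$v_z$ is the drift without censoring, $r_z$ is the rate at which a decrease of~$z$ is proposed, and~$M_z$ is a martingale with~$\E[M_z(t)^2]\leq nt$. Each flip is proposed at rate~$1/2$. So~$v_z=-z$ for~$z\in\{u,\ell,F\}$, while
\[
\begin{pmatrix}v_{\alpha_g}\\v_{\omega_g}\end{pmatrix}=G\begin{pmatrix}\alpha_g\\\omega_g\end{pmatrix}\, ,\qquad G=\frac12\begin{pmatrix}-3&1\\1&-3\end{pmatrix}\, .
\]
We also have~$r_\ell=N_0/4+\ell/2$, $r_{\alpha_g}=N/4+\alpha_g$, and~$r_F,r_{\alpha_g},r_{\omega_g}\leq N$. The entries of~$e^{tG}$ are~$(e^{-t}\pm e^{-2t})/2\in[0,1]$, and~$(\bar\alpha,\bar\omega)$ is the orbit of~$(V,0)$.

Couple the walk with the uncensored one as in Section~\ref{sec:upper}, and let~$Z^0$ be the gate statistic of the latter. Put~$\tau=30\xi/V$, which is~$o(\eta)$. For~$g\geq0$, let~$t_g$ be the first time at which~$g$ is active. For~$g\geq1$, let
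\begin{itemize}
\item $\sigma_g$ be the first time at which~$\alpha_g$ or~$\omega_g$ is blocked;
\item $s_g$ be the first time at which~$S_g\geq V$;
\item $\rho_g$ be the first time~$t\geq t_{g-1}+\tau$ at which~$Z^0(t)<q-J$.
\end{itemize}
We claim that the following hold simultaneously with probability~$1-o(1)$.
\begin{enumerate}
\item[(G1)] All increments of the martingales~$M_z$ on~$[0,\Lambda]$ are at most~$\xi$ in absolute value.
\item[(G2)] There are at most~$n^{o(1)}$ updates of gate bits in~$[0,\Lambda]$, and none in the intervals~$(\sigma_g,\sigma_g+3\eta]$ and~$(\rho_g,\rho_g+3\eta]$, for~$1\leq g\leq J$.
\item[(G3)] No update of a gate bit is rejected as long as the total time for which~$Z$ has been blocked is at most~$\sqrt\eta$.
\item[(G4)] The time spent in~$\{Z^0\geq q-J\}$ during~$[T_1,T_2]$ is at most~$(\frac12-15\delta+o(1))L$.
\item[(G5)] Every interval of length~$1/10$ in~$[0,\Lambda+1]$ contains a time at which~$Z^0<q-J$.
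\end{enumerate}
Indeed, (G1) follows from Doob's inequality and a union bound over~$2J+3$ statistics. Gate bits are updated at total rate~$n^{o(1)}$, and~$\sigma_g,\rho_g$ are stopping times, which gives (G2). Such an update can be rejected only while~$Z$ is blocked, so (G3) fails with probability at most~$n^{o(1)}\sqrt\eta$. The uncensored gate is stationary with spectral gap~$1$. The time in (G4) therefore has mean~$a'(T_2-T_1)$ and variance at most~$2a'\Lambda\lesssim L$, and (G4) follows from~\eqref{eq:aprime}.

For (G5), observe the uncensored gate at~$d$ times with spacing~$\Delta=1/(20d)$. A given group is all ones at a given time with probability~$2^{-w}$. At two given times, this probability is at most
\[
2^{-w}\Big(\frac{1+e^{-\Delta}}2\Big)^w\;\leq\;2^{-w}e^{-w\Delta/4}\;\leq\;2^{-w}\Lambda^{-10}\, .
\]
Independent indicators with mean~$2^{-w}$ satisfy the same bound. Comparing the probabilities of the vectors with at most one non-zero entry, we see that the~$d$ indicators of a group are within~$O(d^22^{-w}\Lambda^{-10})$ of independent ones in total variation. Summing over the groups, the~$d$ values of~$Z^0$ are within~$O(d^2\Lambda^{-4})$ of independent ones. They are thus all at least~$q-J$ with probability at most~$(a')^d+O(d^2\Lambda^{-4})=O(\Lambda^{-3})$. A union bound over~$O(\Lambda)$ consecutive intervals of length~$1/20$ gives (G5).

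The rest of the argument is deterministic, on the event (G1)--(G5). Let~$T$ be the minimum of~$\Lambda$, of the first time at which~$F<F_\star$, and of the first rejection of a gate update. \emph{All statements below concern times before~$T$ only}. In particular~$Z=Z^0$, and an upper bound on a stopping time is a bound on its minimum with~$T$. We have to prove that~$T>T_2$.

By~\eqref{eq:decomp}, a statistic other than~$Z$ cannot rise by more than~$\xi$ while it is unblocked and has non-positive drift. Nor can it fall by more than~$\xi$ while it has non-negative drift. Moreover, variation of constants and an integration by parts give, for~$s\leq t$ and~$z\in\{u,\ell,F\}$,
\begin{align}
z(t)&=e^{-(t-s)}z(s)+\int_s^te^{-(t-r)}\,dK_z(r)+O(\xi)\, ,\label{eq:block}\\
\begin{pmatrix}\alpha_g\\\omega_g\end{pmatrix}(t)&=e^{(t-s)G}\begin{pmatrix}\alpha_g\\\omega_g\end{pmatrix}(s)+\int_s^te^{(t-r)G}\begin{pmatrix}dK_{\alpha_g}(r)\\dK_{\omega_g}(r)\end{pmatrix}+O(\xi)\, ,\label{eq:clock}
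\end{align}
with absolute implied constants. The integrals are non-negative.

\subsection{The fuel is held in closed states}

The statistic~$F$ can be blocked only if~$F+4JV$ or~$F+C$ lies in some interval~$[y_j,y_j+1)$. This happens only in the zones~$[y_j-4JV,y_j+1)$, and never in their parts~$[y_j-4JV+1,y_j-3JV)$. Above~$F_\star/2$, the distance between zones is much larger than~$JV$. As~$F$ has negative drift, it cannot cross upwards a range of length~$2\xi$ in which it is unblocked. Writing~$\kappa(t)=\max_{s\leq t}\lambda(F(s)+4JV)$, we deduce that, for~$s\leq t$,
\begin{equation}\label{eq:monotone}
F(t)\leq F(s)+5JV\qquad\text{and}\qquad\lambda\big(F(t)+C(t)\big)\geq\kappa(t)\, .
\end{equation}

We next show that
\begin{equation}\label{eq:latch}
-2\xi\;\leq\;\ell(t)\;\leq\;D\kappa(t)+2\xi\, ,
\end{equation}
and that, whenever the state at time~$t>0$ is closed,
\begin{equation}\label{eq:level}
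\lambda\big(F(t)+C(t)\big)\;=\;\kappa(t)\;=\;\kappa(t-)\, .
\end{equation}
The lower bound on~$\ell$ follows from the sign of its drift. Consider times up to and including a first violation of the upper bound. In a closed state, (d) gives
\[
D\lambda\big(F(t)+C(t)\big)\;\leq\;D\kappa(t-)+2\xi+1+Jb\;<\;D\big(\kappa(t-)+1\big)\, ,
\]
which together with~\eqref{eq:monotone} implies~\eqref{eq:level}. If~$\ell$ is blocked, the state is closed or critical. In both cases~$\ell<D\kappa+1$, by (d) and~\eqref{eq:level} or by (c) respectively. Above this non-decreasing threshold, $\ell$ is unblocked and has negative drift, so no violation can occur. This proves both statements.

It follows from~\eqref{eq:level} that~$F+C$ does not change level as long as the state is closed. By~\eqref{eq:scales},
\begin{equation}\label{eq:held}
F(t)\;\geq\;e^{-2\eta}F(s)\qquad\text{if the state is closed throughout }[s,t]\, .
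\end{equation}
Also, \eqref{eq:latch} gives~$|\ell|\leq\Gamma$. Hence~$K_\ell\lesssim\Lambda\Gamma$ by~\eqref{eq:decomp}, and~$r_\ell\geq N_0/5$, so that
\begin{equation}\label{eq:latchtime}
N\int_0^T\ind_{\ell\text{ is blocked}}\,dt\;\lesssim\;\eta^2\Lambda\Gamma\;\lesssim\;\xi\, .
\end{equation}

\subsection{There is always a running clock}

By~\eqref{eq:clock}, the statistics~$\alpha_g$ and~$\omega_g$ are always at least~$-O(\xi)$, and they are~$O(\xi)$ up to time~$\sigma_g$. While~$g$ is inactive, they enter (a)--(d) only through~$c_g$. Hence~$t_{g-1}\leq\sigma_g\leq\min(s_g,t_g)$. We prove the following for every~$g$ with~$t_g<T$.
\begin{enumerate}
\item[(i)] The index~$g$ is active throughout~$[t_g+\tau,t_g+1/4]$.
\item[(ii)] If~$g\geq1$, then~$t_g\geq t_{g-1}+1/11$, and~$|\Psi_g(t)-\psi(t-s_g)|\lesssim\xi$ on~$[t_g,t_g+1/4]$.
\item[(iii)] We have~$t_{g+1}\leq t_g+1/4$.
\end{enumerate}
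Note that (ii) forces~$g\leq11\Lambda<J$, so we never run out of clocks.

We start with the timer. Before~$t_0$, the statistic~$u$ is unblocked, and~\eqref{eq:block} shows that it does not reach~$-V$ by time~$T_1$. It is also unblocked while~$-V<u<-b$. Applying~\eqref{eq:block} from its last visit to~$-V$, we get
\begin{equation}\label{eq:timer}
u\;\leq\;-V/3\;<\;-b\qquad\text{on }[0,t_0+1]\, .
\end{equation}
Its drift is at least~$V/3$ on this interval, and (i) follows for~$g=0$.

Now let~$g\geq1$, and assume that~$t_{g-1}<T$ and that (i) holds for~$g-1$. We prove (iii) for~$g-1$, and (i) and (ii) for~$g$.

\smallskip
\emph{Winding the clock.} Before~$\min(s_g,t_g)$, the statistic~$\omega_g$ is unblocked, $|\omega_g|\leq V$, and~$-O(\xi)\leq\alpha_g\leq V+O(\xi)$. If in addition~$g-1$ is active, then lowering~$\alpha_g$ has the same effect on (d) as lowering~$F$. Thus, before~$\min(s_g,t_g)$,
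\begin{equation}\label{eq:gear}
\text{in a closed state with $g-1$ active, if $F$ is blocked then so is $\alpha_g$.}
\end{equation}
By (G5), we have~$\rho_g\leq t_{g-1}+\tau+1/10$. On~$[\rho_g,\rho_g+3\eta]$, the state is closed by (G2), and~$g-1$ is active. By~\eqref{eq:block} and~\eqref{eq:held}, the statistic~$F$ must be blocked at some time in this interval. Then~\eqref{eq:gear} gives
\[
\sigma_g\;\leq\;\rho_g+3\eta\;\leq\;t_{g-1}+\frac1{10}+o(1)\, .
\]

At time~$\sigma_g$, the statistic~$\alpha_g$ is blocked and~$\gamma=g-1$. Conditions (a)--(c) do not involve~$\alpha_g$ in this state, so they fail and the state is closed. Moreover~$F+C\in[y_j,y_j+1)$ for some~$j$.

We claim that~$s_g\leq\sigma_g+2\tau$. Up to time~$\min(s_g,\sigma_g+2\tau)$, \eqref{eq:decomp} gives~$|\omega_g|\lesssim\xi+V\tau\lesssim\xi$, so~$g$ does not become active. The state stays closed during this period, by (G2) if~$g\geq2$ and by~\eqref{eq:timer} if~$g=1$. By~\eqref{eq:monotone} and~\eqref{eq:level}, $F$ then stays within~$O(JV)$ of~$y_j$. Suppose that the claim is false. By~\eqref{eq:decomp} and~\eqref{eq:scales}, the increment of~$K_F$ on~$[\sigma_g+\tau,\sigma_g+2\tau]$ is at least
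\[
F_\star\tau-O(JV)\;\geq\;\Lambda^3V\, .
\]
On this interval, $g-1$ is active and~$r_{\alpha_g}\geq r_F/5$. By~\eqref{eq:gear}, the increment of~$K_{\alpha_g}$ is at least~$\Lambda^3V/5$. But this increment is~$O(V)$ by~\eqref{eq:decomp}, a contradiction. This proves the claim, and shows that
\[
\omega_g(s_g)=O(\xi)\, ,\qquad\alpha_g(s_g)=V+O(\xi)\, .
\]

\smallskip
\emph{Running the clock.} For~$t\in[s_g,s_g+1/2]$, let~$K(t)$ be the increment of~$K_{\alpha_g}+K_{\omega_g}$ on~$[s_g,t]$. By~\eqref{eq:clock},
\begin{equation}\label{eq:track}
|\alpha_g(t)-\bar\alpha(t-s_g)|+|\omega_g(t)-\bar\omega(t-s_g)|\;\lesssim\;\xi+K(t)\, .
\end{equation}
We show that~$K(t)\lesssim\xi$. As~$K$ is continuous and~$\xi=o(b)$, we may assume that~$K(t)\leq b$. The error in~\eqref{eq:track} is then~$o(V)$, and in particular~$\omega_g$ has drift at least~$V/30$. A blocked decrease of~$\alpha_g$ or~$\omega_g$ is of at least one of the following kinds.
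\begin{itemize}
\item It would change~$c_g$. This requires~$S_g<V+5$. The function~$\bar\alpha(r)+5\bar\omega(r)=V(3e^{-r}-2e^{-2r})$ exceeds~$1.05V$ on~$[1/10,1/2]$, and its derivative exceeds~$V/2$ on~$[0,1/10]$. So any such time~$t'$ is at most~$s_g+1/10$, and~$S_g$ has positive drift on~$[s_g,t']$. Then~$5>S_g(t')-S_g(s_g)\geq K(t')-6\xi$, and these times contribute~$O(\xi)$ to~$K$.
\item It would deactivate~$g$. This concerns only~$\omega_g$, at a single value. Since~$\omega_g$ has positive drift, $K_{\omega_g}$ increases by at most~$\xi$ between any two visits to that value.
\item It would change neither~$C$ nor the set of active indices. It would then lower the left-hand sides of the latch inequalities in (c) and (d) by at most one, so~$\ell$ is blocked too. By~\eqref{eq:latchtime}, these times contribute~$O(\xi)$ to~$K$.
\end{itemize}
Hence the error in~\eqref{eq:track} is~$O(\xi)$. It follows that~$t_g=s_g+1/10+o(1)$, which gives (iii) for~$g-1$ and (ii) for~$g$. The lower bound on the drift of~$\omega_g$ gives (i), by the choice of~$\tau$. The induction step used only (i), so the implied constants do not depend on~$g$.

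\subsection{The gate is never censored}

We show that~$Z$ is blocked for a total time at most~$n^{o(1)}\eta$. It is never blocked when (d) holds, since (d) does not involve~$Z$. This covers all closed states and, by~\eqref{eq:timer}, all times before~$t_1$. The intervals~$[t_g,t_g+\tau]$ have total length at most~$J\tau\leq\eta$. It remains to consider the intervals~$[t_g+\tau,t_{g+1})$ with~$g\geq1$, on which~$\gamma=g$ and (ii) applies.

In such an interval, call~$t$ a \emph{dip time} if~$\psi(t-s_g)<\Gamma$. Dip times have total measure~$O(J\eta)$. At other times, $\ell+\Psi_g\geq\Gamma-O(\xi)>\Gamma/2$, so the latch inequality in (c) holds, and it still holds if~$F$ is lowered by one. Consequently, outside dip times, $Z$ is unblocked if~$Z>q-g$, and~$F$ is unblocked if~$Z=q-g$.

Only critical states are left. Let~$I$ be a maximal subinterval of~$[t_g+\tau,t_{g+1})$ on which~$Z=q-g$. By (G2), there are at most~$n^{o(1)}$ such intervals in all. Let~$t\in I$ be a time that is not a dip time and satisfies~$t-\eta^2\in I$. Choose~$t'\in[t-\eta^2,t]$ with~$\psi(t'-s_g)=0$. Condition (c) holds at time~$t'$, so
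\[
\ell(t')+(g-1)b\;\geq\;D\lambda\big(F(t')+4JV\big)-O(\xi)\, .
\]
Now~$\ell(t)\geq\ell(t')-\eta^2\Gamma-\xi$ and~$B(t)=gb$. By~\eqref{eq:scales}, the extra~$b$ exceeds all the error terms, and
\[
\ell(t)+B(t)\;\geq\;D\lambda\big(F(t')+4JV\big)\, .
\]
Thus (d) holds at time~$t$, unless~$F(t)<y_j\leq F(t')+4JV$ for some~$j$. In that case, \eqref{eq:block} and~\eqref{eq:scales} give
\begin{equation}\label{eq:band}
e^{-2\eta^2}y_j\;\leq\;F(t)\;<\;y_j\, .
\end{equation}

For each~$j$, the times of~$I$ satisfying~\eqref{eq:band} lie within~$10\eta^2$ of one another. Indeed, a subinterval of~$I$ of length at least~$10\eta^2$ contains eight full stretches between consecutive dips. On each of them, $F$ is unblocked and is multiplied by~$e^{-(1+o(1))\eta^2}$. On each of the nine remaining pieces, it is multiplied by at most~$e^{o(\eta^2)}$, by~\eqref{eq:monotone}. So~\eqref{eq:band} cannot hold at both ends of the subinterval.

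There are~$O(L/\eta)$ relevant values of~$j$. Outside dip times, $Z$ is therefore blocked during~$I$ for a time~$O(L\eta)$. Summing over~$I$, the total blocked time is at most~$n^{o(1)}\eta<\sqrt\eta$. By (G3), no gate update is rejected at time~$T$.

\subsection{Conclusion}

Before~$\min(T,T_2)$, the state is closed except possibly when~$t\geq T_1$ and~$Z\geq q-J$. By (G2) and (G4), we can split this period into~$n^{o(1)}$ intervals of two types. On those of the first type, the state is closed and~\eqref{eq:held} applies. Those of the second type have total length at most~$(\frac12-15\delta+o(1))L$, and on them~\eqref{eq:block} and~$F\geq F_\star$ give~$F(t)\geq e^{-(t-s)-\eta}F(s)$. Since~$n^{o(1)}\eta\to0$, we obtain, for all~$t<\min(T,T_2)$,
\[
F(t)\;\geq\;\frac N2\,n^{-1/2+15\delta-o(1)}\;=\;n^{1/2+13\delta-o(1)}\;\geq\;2F_\star\, .
\]
As~$F$ moves by unit steps, none of the three events defining~$T$ can occur by time~$T_2$. Hence~$T>T_2$, and the walk stays in~$E$ on~$[0,T_2]$.\qed

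\end{document}
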